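# A volume conjecture for non-restricted quantum $\mathfrak{sl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Volume Conjecture for the renormalized Steinberg invariant of quantum $\mathfrak{sl}_n$, for every $n\ge2$ and an infinite family of hyperbolic links in $S^3$. Every link is a sublink of a member of this family. We determine the modulus of the invariant up to bounded factors. The exponential growth rate is the hyperbolic volume multiplied by $(n^3-n)/6$, and the polynomial factor has degree $\frac12\dim\mathfrak{sl}_n$.

## Introduction

R. Kashaev's Volume Conjecture [K2] predicts that a quantum invariant of a hyperbolic link grows exponentially, at a rate given by the volume of the complement. H. Murakami and J. Murakami [MM] identified this invariant with the renormalized invariant of the Steinberg module of quantum $\mathfrak{sl}_2$, a module of quantum dimension zero. With the conjecture among their motivations, N. Geer and B. Patureau-Mirand [GP] constructed renormalized invariants from the non-restricted quantum groups of all simple Lie algebras. What do these invariants measure as the order of the root of unity grows?

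In rank one, the conjecture and its relatives are known for particular knots and links [GL, O], for augmented knotted trivalent graphs [V] and for fundamental shadow links [CGP]. Quantum hyperbolic versions are studied in [BWY, BBA]. In higher rank, there are results for symmetric powers of the vector representation [CLZ], where the growth rate is that of rank one, and on limits of Melvin–Morton–Rozansky type [N]. For regular colors one expects the volume of the geometric representation in $SL_n(\mathbb C)$, which is $(n^3-n)/6$ times the hyperbolic volume [GTZ, DGG]. We know of no hyperbolic link for which this had been proved with $n\ge3$.

This paper has two main results. Let $F_{n,\ell}$ be the invariant of [GP] for $\mathfrak{sl}_n$, with all components colored by the Steinberg module, at $q^2=e^{2\pi i/\ell}$ with $\ell$ odd. First, we define a class of *regular* braids. If $L$ is the closure of a regular braid together with its axis, we prove that
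$$|F_{n,\ell}(L)|\asymp \ell^{(n^2-1)/2}\exp\Big(\frac{n^3-n}{6}\cdot\frac{\ell}{2\pi}\operatorname{Vol}(S^3\setminus L)\Big)$$
(Theorem 3). Here $\asymp$ means that the ratio stays between two positive constants. Second, we show that every link is a sublink of such an $L$ (Theorem 4). For $n=2$ these are cases of Kashaev's conjecture, including the factor $\ell^{3/2}$. We do not prove the conjecture for all links; see Remark 5.

The proof has an algebraic and an analytic part. In Sections 2 and 3 we factor the braid operator exactly into cyclic quantum dilogarithms, $(n^3-n)/6$ for each tetrahedron of the complement. The construction uses the cluster coordinates of V. Fock and A. Goncharov [FG1, FG2]. Related cluster descriptions of quantum groups and of webs appear in [SS, LY]. The use of generic data at distinct vertices to obtain cyclic representations goes back to [K1, BB]. In Section 4 we rule out cancellation in the trace. We rescale around the hyperbolic structure and show that the limit is a nonzero Gaussian, in the spirit of [H]. Section 5 proves the statement on sublinks, by an argument inspired by the universal templates of [G, GhK].

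## 1. The Steinberg invariant and regular braids

In this section we express the invariant as a trace, define the links, and state the main theorems.

### 1.1. The invariant

Fix $n\ge2$ and put $r=n-1$, $N=n(n-1)/2$. Let $\ell$ be a large odd integer, and set
$$q=-e^{\pi i/\ell},\qquad t=q^2=e^{2\pi i/\ell}.$$
Then $q$ has order $\ell$. The Steinberg module $St$ is the simple module of highest weight $(\ell-1)\rho$. It has dimension $\ell^N$, it is typical in the sense of [GP], and it is free over the nilpotent subalgebras $u^\pm$ of the small quantum group.

Color a framed link $L$ by $St$ and cut one component open. The resulting endomorphism of $St$ is a scalar $F_{n,\ell}(L)$. This is the invariant $\mathsf G'(L)/\mathsf d(St)$ of [GP], after the Galois conjugation taking $e^{2\pi i/\ell}$ to $q$. Its modulus does not depend on the framing.

For $\beta\in B_m$, let $L_\beta$ be the union of the closure of $\beta$ and its axis.

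**Lemma 1.** *On either of the spaces $(St^{\otimes m})^{u^\pm}$, of dimension $\ell^{(m-1)N}$, we have $|\det\beta|=1$ and $|F_{n,\ell}(L_\beta)|=\ell^N|\operatorname{Tr}\beta|$.*

*Proof.* Cut the axis and apply the tangle to a highest weight vector, of weight $\mu=(\ell-1)\rho$. As in the computation of the open Hopf link in [GP], only the Cartan part of the $R$-matrix contributes. The result is the trace of $\beta$ on $St^{\otimes m}$, with the weight space $\nu$ weighted by $q^{2(\mu+(1-\ell)\rho,\nu)}=1$.

The module $St^{\otimes m}$ is free over the local algebra $u^\pm$, and $\beta$ is $u^\pm$-linear. So this trace is $\dim u^\pm=\ell^N$ times the trace on the invariants. Finally, the eigenvalues of $\sigma_i^2$ are ratios of twists, hence roots of unity. ∎

### 1.2. Regular braids

Let $P=(\mathbb R^2/\mathbb Z^2)/\pm1$ be the pillowcase, and let $P^\circ$ be the complement of its four corners. The matrix
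$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}^3$$
acts on $P$ and fixes each corner. A braid $\beta\in B_m$ defines a mapping class of the sphere $\Sigma$ with punctures $p_0,\dots,p_m$. Here $p_0$ corresponds to the axis and is fixed. The mapping torus is $S^3\setminus L_\beta$.

**Definition 2.** The braid $\beta$ is *regular* if its mapping class is a lift of $A^k$, for some $k\ge1$, along a finite covering $\Sigma\to P^\circ$.

The simplest examples are the braids $(\sigma_1\sigma_2^{-1})^{3k}$. For $k=1$, the link $L_\beta$ consists of the Borromean rings and their braid axis.

Three Farey neighbors give an ideal triangulation of $P^\circ$, the boundary of a tetrahedron. It is carried to its image under $A^k$ by $6k$ pairs of flips. In the resulting layered triangulation every edge has valence six, so the hyperbolic structure consists of regular ideal tetrahedra (see [Gu]).

Lift this to $\Sigma$. We get an ideal triangulation $\mathcal T$ and a sequence of flips from $\mathcal T$ to $\beta(\mathcal T)$, in which every edge of $\mathcal T$ is flipped. If $v_3$ is the volume of the regular ideal tetrahedron, then
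$$\operatorname{Vol}(S^3\setminus L_\beta)=v_3\cdot(\text{number of flips}).\tag{1}$$
Call the image of a puncture in $P$ its *color*. The braid preserves colors, and each flipped quadrilateral has vertices of four different colors.

**Theorem 3.** *For every $n\ge2$ and every regular braid $\beta$, as $\ell\to\infty$ through odd integers,*
$$|F_{n,\ell}(L_\beta)|\asymp \ell^{(n^2-1)/2}\exp\Big(\frac{n^3-n}{6}\cdot\frac{\ell}{2\pi}\operatorname{Vol}(S^3\setminus L_\beta)\Big).$$

**Theorem 4.** *Every link in $S^3$ is a sublink of $L_\beta$ for some regular braid $\beta$.*

The proofs are given in Subsection 4.3 and Section 5.

**Remark 5.** All these link complements are commensurable with that of the figure-eight knot. The proof uses the regularity of the tetrahedra in an essential way: it places the hyperbolic structure at the maximum of every dilogarithm. We make no claim about other shapes, other Lie types, or the phase of the invariant.

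## 2. Webs and clusters

In this section we let webs act on the space of Lemma 1. Subsections 2.1 and 2.2 construct the operators. Subsection 2.3 arranges them in clusters, and Subsection 2.4 computes the lattice of their monomials. From now on $\beta$ is a fixed regular braid. Exponents of $t$ and all constants are independent of $\ell$.

### 2.1. Quantum flags

We use the Dipper–Donkin form $\mathcal O$ of the quantized coordinate ring of $GL_n$. It is a cocycle twist of the standard form, and its braiding $c$ is the standard one multiplied by $q^{de}$ in degrees $d,e$ [DD, DPW]. We give $St$ degree zero, by taking $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. Then Lemma 1 is unaffected.

The advantage of this form is that $\mathcal O$ and $c$ are defined over $\mathbb Z[t^{\pm1}]$. At $t=1$ they become $\mathbb C[GL_n]$ and the flip.

Write $\varpi_a=(1^a,0^{n-a})$ and $|\lambda|=\sum\lambda_i$. We use the following standard facts [PW, DD].

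- **(Q1)** The $\ell$th powers of the matrix entries generate a central copy of $\mathbb C[GL_n]$, which braids trivially with everything. The quotient by its augmentation ideal is dual to the small quantum group $u$ of $\mathfrak{gl}_n$. The $\ell$th power of a quantum minor is the ordinary minor in the $\ell$th powers of the entries.
- **(Q2)** The flag algebra $\mathcal A=\bigoplus_\lambda\mathcal A_\lambda\subset\mathcal O$ is generated by $\det^{-1}$ and the spaces $\mathcal A_{\varpi_a}\cong\Lambda^a\mathbb C^n$ of minors on the first $a$ rows. Elements of $\mathcal A_\lambda$ are matrix coefficients of an extremal covector, and the $R$-matrix acts on a pair of such covectors by a scalar. Hence, on $\mathcal A_\lambda\otimes\mathcal A_\mu$, the product $\mathsf m$ satisfies $\mathsf m c\in t^{\mathbb Z}\mathsf m$ and $\mathsf m c^2=t^{(\lambda,\mu)+|\lambda||\mu|}\mathsf m$.
- **(Q3)** Put $\mathcal A^{cl}=\mathcal A\cap\mathbb C[GL_n]$. By the Steinberg tensor product theorem, multiplication identifies $St\otimes\mathcal A^{cl}$ with the sum of the $\mathcal A_\lambda$ for $\lambda\equiv(\ell-1)\rho\pmod\ell$.

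Choose a matrix in $GL_n(\mathbb C)$ for each color, with the identity for the color of $p_0$. Choose them generically, so that any $n$ rows made up of initial rows of the four matrices are linearly independent.

For a puncture $p\ne p_0$ with matrix $g$, let $\mathcal B_p$ be the quotient of $\mathcal A$ by the elements $f-f(g)$ with $f\in\mathcal A^{cl}$. Let $\mathcal B_{p_0}\subset u^*$ be the analogue of $\mathcal A\subset\mathcal O$, namely the sum of the modules coinduced from the characters of a Borel subalgebra.

Each $\mathcal B_p$ is a $u$-module algebra graded by $(\mathbb Z/\ell)^n$, and it receives a map from $\mathcal A$. The identities in (Q2) hold on $\mathcal A\otimes\mathcal B_p$ for the same reason as before. Put
$$\mathbb W=\operatorname{Hom}_u(\mathbb C,\mathcal B_{p_0}\otimes\dots\otimes\mathcal B_{p_m}).$$
Let $\mathbb V\subset\mathbb W$ be the part having degree $(\ell-1)\rho$ at every $p\ne p_0$. By (Q3) and Frobenius reciprocity, $\mathbb V$ is one of the two spaces of Lemma 1. Since $\beta$ preserves colors, it acts on $\mathbb W$, compatibly with this identification.

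For $\mu\in\mathbb Z^n$, let $K_{p,\mu}$ act on $\mathbb W$ by $t^{(\lambda,\mu)}$, where $\lambda$ is the degree at $p$. On $\mathbb V$ we have
$$K_{p,\mu}=(-1)^{r|\mu|}e^{-2\pi i(\rho,\mu)/\ell}\quad(p\ne p_0),\qquad K_{p_0,\varpi_n}=1.\tag{2}$$
The second equality holds because an invariant vector has total degree zero modulo $\ell$.

### 2.2. Web operators

Draw $\mathcal B_p$ as a vertical line over $p$. Take an embedded quadrilateral with its four vertices numbered counterclockwise, and take $\mathbf a\in\mathbb N^4$ with sum $n$.

The *web* $\Delta_{\mathbf a}$ has one vertex, inside the quadrilateral. This vertex carries the Laplace expansion of the quantum determinant, an invariant vector in
$$\mathcal A_{\varpi_{a_1}}\otimes\dots\otimes\mathcal A_{\varpi_{a_4}}\otimes{\det}^{-1}.$$
The $i$th leg runs inside the quadrilateral to its $i$th vertex. The leg $\det^{-1}$ runs to $p_0$ along any path. Let the legs rise so that they form a braid with the vertical lines, and multiply each leg into its line from the left. This defines an operator on $\mathbb W$. Webs $\Delta_{abc}$ in a triangle are defined in the same way.

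The graphical calculus gives three rules.

- **(W1)** Each of the following multiplies the operator by some $\pm t^k$: rotating the vertex, changing a crossing with a determinant leg, exchanging the heights of two ends at a puncture, and passing a leg through the point at infinity of the plane.
- **(W2)** Turning an end once around $p$, or moving a determinant leg across $p$, multiplies the operator by some $t^kK_{p,\mu}$.
- **(W3)** Conjugation by $\beta$ takes the operator of a web to the operator of its image.

The first two moves in (W1) are scalars because the invariant line and $\det$ are one-dimensional. The third move and (W2) follow from (Q2) and the double braiding of $\det$. For the fourth move, the double braiding acts on $\operatorname{Hom}_u(\mathbb C,\mathcal A_{\varpi_a}\otimes Y)$ by the inverse square of the twist of $\mathcal A_{\varpi_a}$. Rule (W3) is naturality of the braiding.

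The *weight* of a web at $p$ is the sum of the degrees of its legs ending at $p$.

### 2.3. Clusters

The *cluster* of a triangulation consists of the webs $\Delta_{abc}$ in all its triangles, with $a+b+c=n$ and $a,b,c<n$. A web with a zero index lies along an edge and is counted once. We fix a drawing of each web. The index set $V$ has $(m-1)(n^2-1)$ elements.

The set $V$ is the vertex set of the Fock–Goncharov quiver. Subdivide each triangle into $n^2$ small ones; the arrows are the sides of the downward pointing small triangles. Let $\epsilon$ be the exchange matrix.

We recall how a flip acts [FG1, §10]. Suppose the old diagonal joins vertices $1$ and $3$. The flip is a sequence of $\binom{n+1}3$ quiver mutations, indexed by $\alpha\in\mathbb N^4$ with sum $n-2$, in order of increasing *height* $\alpha_2+\alpha_4$. The mutation $\alpha$ replaces
$$D=\Delta_{\alpha+1010}\quad\text{by}\quad D'=\Delta_{\alpha+0101}.$$
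At that moment $D$ has exactly four neighbors, the factors of
$$\Delta_{\alpha+1100}\Delta_{\alpha+0011}\quad\text{and}\quad\Delta_{\alpha+1001}\Delta_{\alpha+0110}.\tag{3}$$
Every vertex interior to the quadrilateral is mutated.

Our flips therefore give a sequence of $J$ mutations in which every vertex is mutated. By (1),
$$Jv_3=\frac{n^3-n}{6}\operatorname{Vol}(S^3\setminus L_\beta).\tag{4}$$
A *monomial* in a cluster is a product of its webs, their inverses, operators $K_{p,\mu}$ and a scalar $\pm t^k$.

**Lemma 6.**

1. *In each cluster of the sequence, the webs commute up to powers of $t$. Their $\ell$th powers are nonzero scalars from a finite set independent of $\ell$.*
2. *For each mutation, $D'=B(1+X)$. Here $B$ is a monomial in the old cluster, $X$ is $t^k$ times a ratio of the two products (3), and $XB=tBX$. The monomial $X$ has weight zero and commutes with every web of the cluster other than $D$. The scalar $X^\ell$ lies in a finite set independent of $\ell$, which contains neither $0$ nor $-1$.*

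*Proof.* Webs in polygons with disjoint interiors commute up to powers of $t$, by (W1) and (W2).

Webs in one quadrilateral multiply as in the braided tensor product of four copies of $\mathcal A$. Up to a twist by weights, they lie in the algebra of quantum $4n\times n$ matrices. There $\Delta_{\mathbf a}$ is the maximal minor on the first $a_i$ rows of the $i$th block. By (Q1), its $\ell$th power is, up to sign, the corresponding minor of our generic matrices.

Maximal quantum minors with weakly separated row sets commute up to a power of $q$ [LZ, S]. For $\Delta_{\mathbf a}$ and $\Delta_{\mathbf b}$, weak separation means that $\pm(\mathbf a-\mathbf b)$ does not have signs $(+,-,+,-)$.

Suppose $\mathbf a,\mathbf b$ lie in one cluster and $\mathbf a-\mathbf b$ has these signs. The mutation removing $\mathbf a$ has height $a_2+a_4$ and is still to come. The mutation creating $\mathbf b$ has height $b_2+b_4-2\ge a_2+a_4$ and has been done. So the two heights are equal. This forces $\mathbf a-\mathbf b=(1,-1,1,-1)$, and the two mutations coincide, a contradiction. This proves (1), since the commutation factors lie in $\mathbb Z[t^{\pm1}]$ and equal $1$ at $t=1$.

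For quantum $4\times2$ matrices we have
$$[13][24]=q^{-1}[12][34]+q[14][23].$$
The minor $[13]$ commutes with $[12][34]$, and $[13]\cdot[14][23]=t\,[14][23]\cdot[13]$. These relations persist when common rows are adjoined [S].

Thus $D'=B(1+X)$, where $B$ is a multiple of $D^{-1}$ times one of the products (3), and $X$ is a multiple of their ratio. For one of the two choices of ratio we have $XD=t^{-1}DX$, and hence $XB=tBX$. The twist does not affect this relation, because $X$ has weight zero. The choice depends only on the orientation of $\Sigma$.

Any other web commutes up to powers of $t$ with $D$, $D'$ and both products (3). Since $X$ is not a scalar, the two products have the same commutation factor with it. So it commutes with $X$. Finally, $D'^\ell=B^\ell(1+X^\ell)$, which gives the last assertion. ∎

We orient the quiver so that the exponent vector of $X$ is the row of $\epsilon$ at the mutated vertex.

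### 2.4. The lattice of monomials

A monomial is *balanced* if its weight is zero at every $p\ne p_0$. Such a monomial preserves $\mathbb V$, and its weight at $p_0$ lies in the root lattice $Q$.

The *class* $w$ of a balanced monomial records the exponents $w_v$ of its webs, together with the index $\mu\in\mathbb Z^n/\mathbb Z\varpi_n$ of its factor $K_{p_0,\mu}$. The classes form a lattice $\Lambda$. It carries the alternating form defined by
$$M_vM_w=t^{\langle v,w\rangle}M_wM_v.$$
Let $\Omega\subset\Lambda$ consist of the classes of the $K_{p_0,\mu}$.

The substitution $D'\mapsto B$ preserves weights and commutation factors. We use it to identify the lattices of all clusters in the sequence. Let $e_j\in\Lambda$ be the class of the monomial $X_j$ of the $j$th mutation.

**Lemma 7.** *The lattice $\Lambda$ is unimodular of rank $2(m-1)N$. The sublattice $\Omega$ is primitive and isotropic of rank $r$. The vectors $e_1,\dots,e_J$ are primitive and generate $\Omega^\perp$.*

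*Proof.* In a triangle with first vertex $p$, consider the monomials
$$\Delta_{a+1,n-a-1,0}\,\Delta_{a-1,n-a,1}\,\Delta_{a,n-a,0}^{-1}\,\Delta_{a,n-a-1,1}^{-1}\qquad(1\le a\le r),$$
omitting $\Delta_{n,0,0}$ when it occurs. Modulo $\varpi_n$, their weights are the negative simple roots at $p$ and zero elsewhere.

So the $r$ weight conditions at the various punctures are independent, and the weight at $p_0$ maps $\Lambda$ onto $Q$. The rank of $\Lambda$ is $|V|-mr+r=2(m-1)N$. The lattice $\Omega=Q^*$ pairs with $\Lambda$ through the weight at $p_0$. Hence $\Omega$ is primitive and isotropic, and $\Lambda$ is unimodular if and only if $E=\Omega^\perp/\Omega$ is. The group $E$ consists of exponent vectors and has rank $|V|-(m+1)r$.

Under a mutation at $k$, the rows $\epsilon_v$ and the coordinate functions $w\mapsto w_v$ change by the same rule. The $k$th changes sign, and the $v$th gains $\max(-\epsilon_{kv},0)$ times the $k$th. Every vertex is mutated. So the pairs $(\epsilon_v,w_v)$ of the initial cluster span the same group as the pairs at the successive mutated vertices.

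By Lemma 6, the latter pairs are $(\bar e_j,-\langle e_j,\cdot\rangle)$, where $\bar e_j$ is the image of $e_j$ in $E$. Thus the $\bar e_j$ span the row lattice of $\epsilon$, and $\langle\epsilon_u,\epsilon_v\rangle=\epsilon_{uv}$. The same holds in every cluster. Since a mutated vertex has a neighbor with $\epsilon_{kv}=\pm1$, each $e_j$ is primitive.

The initial quiver is dual to a bipartite graph $\Gamma$ in the sphere, whose faces are indexed by $V$. By [GK, §1.1], $\epsilon$ is the pullback of the intersection form under
$$\mathbb Z^V\to H_1(\Gamma)\to H_1(\hat S).$$
Here $\hat S$ is the closed conjugate surface, obtained by attaching a disk to each zigzag path. Both maps are onto, the first because $\Gamma$ lies in a sphere.

There is one zigzag path for each puncture $p$ and each $1\le a\le r$. It crosses the arrows along which the index at $p$ changes between $a$ and $a-1$. Hence the row lattice of $\epsilon$ is unimodular, of rank
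$$(|V|-1)-((m+1)r-1)=\operatorname{rank}E.$$
Since the form on $E$ is integral, the row lattice equals $E$. So $\Lambda$ is unimodular.

Finally, for $\mu\in\Omega$ the function $\langle\mu,\cdot\rangle$ is an integer combination of the $w_v$, and hence of the $\langle e_j,\cdot\rangle$. Therefore $\Omega\subset\sum\mathbb Ze_j$, and the $e_j$ generate $\Omega^\perp$. ∎

## 3. Factorization of the braid operator

In this section we normalize the monomials by their values on the hyperbolic structure, and then write $\beta$ as a product of cyclic dilogarithms. The sign $\approx$ means equality up to a scalar factor $1+O(1/\ell)$. Put $\zeta=e^{2\pi i/3}$.

### 3.1. Hyperbolic values

Restrict the hyperbolic holonomy of $S^3\setminus L_\beta$ to $\pi_1\Sigma$. This group is free on loops around $p_1,\dots,p_m$. So the holonomy has a unique lift to $SL_2(\mathbb C)$ in which these loops have trace $-2$. Let $s_p=\pm1$ be the eigenvalue at $p$, so that $s_p=-1$ for $p\ne p_0$.

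Represent the symmetric horoball packing of the regular tessellation by vectors in $\mathbb C^2/\pm1$, equivariantly for the fundamental group of the mapping torus. Vectors at the two ends of an edge then satisfy $|\det(v,v')|=1$.

Pass to the irreducible representation of dimension $n$. Attach to each $v$ the osculating flag of the Veronese curve, decorated by its Taylor coefficients. A web now has a *value*, obtained by transporting the decorations along its legs and taking their determinant. By the confluent Vandermonde formula (compare [GTZ]),
$$[\Delta_{\mathbf a}]=\prod_{i<j}\det(v_i,v_j)^{a_ia_j}.\tag{5}$$
Set $[t]=1$ and $[K_{p,\mu}]=s_p^{r|\mu|}$.

The values satisfy (W1), (W2) and the exchange relations. Indeed, at $t=1$ the rules (W1) and the exchange relations are classical identities for determinants. In (W2), the monodromy around $p$ multiplies the decoration in $\Lambda^a\mathbb C^n$ by $s_p^{a(n-a)}=s_p^{ra}$.

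For a balanced monomial $M$, let $\bar M$ be the restriction of $M/[M]$ to $\mathbb V$.

**Lemma 8.** *After replacing the holonomy by its complex conjugate if necessary:*

1. *all values have modulus one, and $[X_j]=\zeta$ for all $j$;*
2. *balanced monomials of one cluster with the same class satisfy $\bar M\approx\bar M'$;*
3. *$[\beta(M)]=[M]$ for every balanced monomial $M$.*

*Proof.* By (5), all values have modulus one. Also by (5), the ratio of the products (3) has value
$$\frac{\det(v_1,v_2)\det(v_3,v_4)}{\det(v_1,v_4)\det(v_2,v_3)},$$
independently of $\alpha$. The tetrahedra are regular and coherently oriented. So the values $[X_j]$ are all $\zeta$ or all $\bar\zeta$. This proves (1).

Two monomials with the same class differ by $\pm t^k$ and by operators of the kind appearing in (2) of Subsection 2.1. Each of these acts on $\mathbb V$ as its value times $1+O(1/\ell)$. This proves (2).

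The mapping class $\beta$ preserves the holonomy and our lift of it. It preserves the vectors $v$ up to sign. Changing the sign at $p$ multiplies $[M]$ by $(-1)^{r|\lambda|}$, where $\lambda$ is the weight of $M$ at $p$. For balanced $M$ we have $|\lambda|=0$ at every puncture. This proves (3). ∎

### 3.2. Cyclic dilogarithms

Put $d=(m-1)N$. Choose a basis of $\Lambda$ and corresponding monomials in the initial cluster. Their normalizations $\bar M$ have scalar $\ell$th powers, of modulus independent of $\ell$. Rescale them by positive numbers $\approx1$ so that these scalars have modulus one. Extend to operators $U_w$ on $\mathbb V$, for $w\in\Lambda$, by
$$U_vU_w=e^{\pi i\langle v,w\rangle/\ell}U_{v+w}.$$
Then $U_w\approx\bar M_w$ for each fixed $w$.

By Lemma 7, these operators generate a matrix algebra of size $\ell^d=\dim\mathbb V$. So they act irreducibly, and we may give $\mathbb V$ an inner product for which they are unitary. The spectrum of $U_{e_j}$ is a rotated set of $\ell$th roots of unity, with equal multiplicities.

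**Proposition 9.** *On $\mathbb V$ we have*
$$\beta=\psi_1(U_{e_1})\cdots\psi_J(U_{e_J})\,G.$$
*Here $G$ is unitary and $GU_wG^{-1}\approx U_{Sw}$, for a symplectic automorphism $S$ of $\Lambda$ that fixes $\Omega$ pointwise. The functions $\psi_j$ on the spectrum satisfy*
$$\psi_j(tz)=\psi_j(z)\frac{1+\zeta c_jz}{y_j},\qquad\prod_z|\psi_j(z)|=1.\tag{6}$$
*The scalars satisfy $c_j\approx1$ and $y_j\approx1+\zeta$, and $|1+(\zeta c_jz)^\ell|$ is bounded below by a positive constant.*

*Proof.* We construct $\Phi_j=\psi_1(U_{e_1})\cdots\psi_j(U_{e_j})$ inductively, so that the monomials of the $j$th cluster satisfy
$$\bar M_w\approx\Phi_jU_w\Phi_j^{-1}.\tag{7}$$
Given $\Phi_{j-1}$, Lemma 8 gives $X_j=\zeta c_j\Phi_{j-1}U_{e_j}\Phi_{j-1}^{-1}$ with $c_j\approx1$.

Since $|1+\zeta|=1$, Lemma 6 allows us to choose an $\ell$th root $y_j\approx1+\zeta$ of $1+X_j^\ell$. The recursion (6) then closes up around the spectrum and defines $\psi_j$.

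Let $\Psi=\Phi_{j-1}\psi_j(U_{e_j})\Phi_{j-1}^{-1}$, which is a function of $X_j$. Let $M'$ be a balanced monomial of the new cluster in which $D'$ has exponent $a$. Let $M$ be obtained from it by substituting $B$ for $D'$. From $X_jB=tBX_j$ and (6),
$$M'=y_j^a\,\Psi M\Psi^{-1},\qquad [M']=(1+\zeta)^a[M].$$
Hence $\bar M'\approx\Psi\bar M\Psi^{-1}$. This proves (7) for $\Phi_j=\Psi\Phi_{j-1}$.

By (W3) and Lemma 8, conjugation by $\beta$ takes the normalized monomials of the first cluster to those of the last, up to $\approx$. It induces an automorphism $S$ of $\Lambda$ which preserves the form. It fixes $\Omega$, because $\beta$ commutes with $K_{p_0,\mu}$.

So $G=\Phi_J^{-1}\beta$ satisfies $GU_wG^{-1}\approx U_{Sw}$. Taking $\ell$th powers shows that the scalar in this relation has modulus one. By irreducibility, $G$ is a multiple of a unitary operator. Finally, $|\det G|=1$ by Lemma 1 and (6). ∎

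Let $\mathrm{Cl}(\theta)=-\int_0^\theta\log|2\sin(s/2)|\,ds$ be the Clausen function. It is periodic with mean zero. It has a unique maximum, which is nondegenerate, namely $\mathrm{Cl}(\pi/3)=v_3$.

**Lemma 10.** *The functions $f_j=e^{-\ell v_3/2\pi}\psi_j$ satisfy $|f_j(z)|\le Ce^{-c\ell|z-1|^2}$ with $c>0$. For each $R$, they are bounded below by a positive constant on $|z-1|\le R\ell^{-1/2}$.*

*Proof.* Put $\delta=\max(|e^{i\theta}-e^{\pi i/3}|,1/\ell)$. It suffices to show that
$$\log|\psi_j(e^{i\theta})|=\frac{\ell}{2\pi}\mathrm{Cl}\Big(\frac\pi3-\theta\Big)+O(1+|\log\delta|).\tag{8}$$
The derivative of $\mathrm{Cl}(\pi/3-\theta)$ is $\log|1+\zeta e^{i\theta}|$.

Start at the point of the spectrum nearest to $1$, and sum the logarithm of (6) in either direction, as far as $e^{\pi i/3}$. Replacing $c_j$ and $|y_j|$ by $1$, and the sum by an integral, costs $O(1+|\log\delta|)$. For the boundedly many terms within $O(1/\ell)$ of $e^{\pi i/3}$, we use $|1+\zeta c_jz|\ge c/\ell$. This follows from the lower bound in Proposition 9.

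We obtain (8) up to an additive constant. Now average over the spectrum. The left side has mean zero, $\mathrm{Cl}$ has mean $O(1/\ell)$, and $\log\delta$ has bounded mean. So the constant is $O(1)$. ∎

## 4. Asymptotics of the trace

In this section we study
$$T=f_1(U_{e_1})\cdots f_J(U_{e_J})\,G=e^{-J\ell v_3/2\pi}\beta.$$
Subsection 4.1 gives upper bounds and Subsection 4.2 gives a lower bound for a norm of $T$. Subsection 4.3 passes from the norm to the trace.

Put $\xi_w=U_w-1$. Choose a symplectic basis $a_i,b_i$ ($1\le i\le d$) of $\Lambda$ such that $a_1,\dots,a_r$ span $\Omega$. It decomposes $\mathbb V$ as $(\mathbb C^\ell)^{\otimes d}$. The lattice $\Omega^\perp$ is spanned by all the $a_i$ and by the $b_i$ with $i>r$.

### 4.1. Orders of vanishing

Write $\partial h(z)=h(tz)-h(z)$. A sequence of functions $h$ on the spectrum of $U_{e_j}$ has *order* $k\in\mathbb Z$ if, for all $a,b\ge0$,
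$$|\partial^ah(z)|\le C_{a,b}\,\ell^{-(k+a)/2}\big(1+\sqrt\ell\,|z-1|\big)^{-b}.$$
Shifting the argument by a fixed power of $t$, or multiplying by $z^{\pm1}$, preserves the order. Applying $\partial$, or multiplying by $z-1$, raises it by one.

Put $\gamma=\zeta/(1+\zeta)$. By (6), $\partial f_j$ is $f_j$ times $\gamma(z-1)$ plus $f_j$ times an affine function with coefficients $O(1/\ell)$. With Lemma 10, induction on $a$ shows that $f_j$ has order $0$. It also shows that, for fixed $k$,
$$f_j(t^kz)=f_j(z)+k\gamma(z-1)f_j(z)+(\text{order }2).\tag{9}$$

An operator has *order* $k$ if it is a sum of boundedly many products $h_1(U_{e_1})\cdots h_J(U_{e_J})G$, in each of which the orders add up to at least $k$. Its operator norm is then $O(\ell^{-k/2})$.

**Lemma 11.**

1. *Inserting $\xi_w$, with $w\in\Omega^\perp$, anywhere in such a product raises the order by one.*
2. *An operator of order $k$ has trace norm $O(\ell^{(r-k)/2})$.*
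3. *For each $w\in\Lambda$, the operator $U_wTU_w^{-1}-T$ equals, modulo order $2$, a linear combination of operators $T\xi_v$ with $v\in\Omega^\perp$. The coefficients do not depend on $\ell$.*

*Proof.* (1) First let $w=\pm e_j$, inserted to the left of $G$. Move $U_w$ to the $j$th factor. Each factor that it passes has its argument shifted, which changes that factor by a term of higher order. At the $j$th factor, $U_w$ becomes multiplication by $z^{\pm1}$. This proves the claim for $\pm e_j$.

These vectors generate $\Omega^\perp$, and $U_{v+w}\approx U_vU_w$, so the claim follows for all $w\in\Omega^\perp$. To the right of $G$, use $GU_w\approx U_{Sw}G$ and $S\Omega^\perp=\Omega^\perp$.

(2) By (1), right multiplication by $P_w=1+\ell\,\xi_w\xi_{-w}$ preserves the order, for $w\in\Omega^\perp$. Hence so does right multiplication by
$$\Pi=\prod_{i\le r}P_{a_i}\prod_{i>r}(P_{b_i}P_{a_i})^2.$$
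It suffices to show that $\|\Pi^{-1}\|_1=O(\ell^{r/2})$.

On a single factor $\mathbb C^\ell$, both $P_{a_i}^{-1}$ and $P_{b_i}^{-1}$ have trace $O(\sqrt\ell)$. Their eigenbases are related by a finite Fourier transform. So
$$\|(P_{a_i}^{-1}P_{b_i}^{-1})^2\|_1\le\|P_{a_i}^{-1}P_{b_i}^{-1}\|_{HS}^2=\ell^{-1}\operatorname{Tr}P_{a_i}^{-2}\cdot\operatorname{Tr}P_{b_i}^{-2}=O(1).$$
The bound follows by multiplying over the factors.

(3) We have $U_wTU_w^{-1}\approx T'U_{S^{-1}w-w}$, where $T'$ is obtained from $T$ by multiplying the argument of each $f_j$ by $t^{\langle w,e_j\rangle}$. The vector $S^{-1}w-w$ lies in $\Omega^\perp$, because $S$ fixes $\Omega$.

Let $T_j$ be $T$ with $\xi_{e_j}$ inserted beside $f_j$. By (9), modulo order $2$,
$$U_wTU_w^{-1}-T\equiv T\xi_{S^{-1}w-w}+\gamma\sum_j\langle w,e_j\rangle T_j.$$
Moving $\xi_{e_j}$ to the right gives
$$T_j\equiv T\xi_{S^{-1}e_j}+\gamma\sum_{i>j}\langle e_j,e_i\rangle T_i.$$
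Descending induction on $j$ completes the proof. ∎

### 4.2. Concentrated vectors

**Lemma 12.** *There is $c>0$ such that $\|T\|_{HS}^2\ge c\,\ell^{r/2}$.*

*Proof.* Call a sequence of vectors $\phi$ *concentrated* if $\|\xi_w\phi\|\le C_w\ell^{-1/2}\|\phi\|$ for all $w\in\Omega^\perp$.

In each factor $i\le r$, take an eigenvector of $U_{a_i}$ whose eigenvalue is within $\ell^{-1/2}$ of $1$. In each factor $i>r$, the operator $U_{b_i}$ is $\approx$ the cyclic shift of a suitable eigenbasis of $U_{a_i}$. There take a Gaussian of width $\sqrt\ell$, centered at the eigenvalue nearest to $1$. This gives $\asymp\ell^{r/2}$ orthonormal vectors, concentrated with uniform constants.

The unitary operator $G$ preserves concentration. Let $\phi$ be concentrated. By Chebyshev's inequality, half of its spectral measure for $U_{e_j}$ lies within $O(\ell^{-1/2})$ of $1$. So Lemma 10 gives $\|f_j(U_{e_j})\phi\|\ge c\|\phi\|$. Moreover,
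$$\xi_wf_j(U_{e_j})\phi=f_j(U_{e_j})\xi_w\phi+\big(f_j(t^{\langle w,e_j\rangle}U_{e_j})-f_j(U_{e_j})\big)U_w\phi$$
has norm $O(\ell^{-1/2})\|\phi\|$. Thus $f_j(U_{e_j})\phi$ is again concentrated.

After $J$ steps, $\|T\phi\|$ is bounded below for each of our orthonormal vectors. ∎

### 4.3. Absence of cancellation

**Proposition 13.** *We have $|\operatorname{Tr}T|\asymp\ell^{r/2}$.*

*Proof.* For $v\in\Omega^\perp$ put
$$\tau_\ell(v)=\ell^{-r/2}\operatorname{Tr}(TU_v).$$
These functions are uniformly bounded, by Lemma 11. Suppose that $\tau_\ell(0)\to0$ along a subsequence. We derive a contradiction in three steps.

*Step 1: a limit exists.* For fixed $e\in\Omega^\perp$,
$$\ell^{-r/2}\operatorname{Tr}(T\xi_eU_v)=e^{\pi i\langle e,v\rangle/\ell}\tau_\ell(v+e)-\tau_\ell(v).\tag{10}$$
Apply Lemma 11 to $T\xi_e$ and $T\xi_e\xi_{e'}$. On $|v|\le R\sqrt\ell$, it shows that the first differences of $\tau_\ell$ are $O(\ell^{-1/2})$ and the second differences are $O(\ell^{-1})$.

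Regard $\tau_\ell$ as a function of $x=v/\sqrt\ell$. After passing to a further subsequence, $\tau_\ell$ and its first difference quotients converge locally uniformly. The limit is a $C^1$ function $\tau$ on $\Omega^\perp\otimes\mathbb R$, with $\tau(0)=0$.

*Step 2: the limit is nonzero.* The operator $T$ commutes with $U_\mu$ for $\mu\in\Omega$. So it is a combination of the $U_v$ with $v\in\Omega^\perp/\ell\Omega^\perp$. Parseval's identity and Lemma 12 give
$$\ell^{-(2d-r)/2}\sum_v|\tau_\ell(v)|^2=\ell^{-r/2}\|T\|_{HS}^2\ge c.\tag{11}$$
Since $\Omega^\perp$ has rank $2d-r$, the left side is a Riemann sum in $x$.

For $w\in\Lambda$ we have
$$\ell^{-r/2}\operatorname{Tr}\big((U_wTU_w^{-1}-T)U_v\big)=(t^{\langle v,w\rangle}-1)\,\tau_\ell(v).\tag{12}$$
The operator $U_wTU_w^{-1}-T$ has order $1$. Its squared Hilbert–Schmidt norm is at most the product of its operator norm and its trace norm, so it is $O(\ell^{r/2-1})$.

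Apply Parseval's identity to (12), and sum over $w$ in a basis of $\Lambda$. Represent each $v$ by a vector with coordinates between $-\ell/2$ and $\ell/2$. By unimodularity,
$$\ell^{-(2d-r)/2}\sum_v\frac{|v|^2}{\ell}\,|\tau_\ell(v)|^2=O(1).$$
So the mass in (11) does not escape to infinity, and $\tau\ne0$.

*Step 3: the limit satisfies a complete system of differential equations.* Insert Lemma 11(3) and (10) into (12), multiply by $\sqrt\ell$, and pass to the limit. Do this for $w$ in a basis of $\Lambda$ and extend linearly. We obtain a linear map $H:\Lambda_{\mathbb C}\to\Omega^\perp_{\mathbb C}$ such that
$$\partial_{Hw}\tau(x)=\big(2\pi i\langle x,w\rangle-\pi i\langle Hw,x\rangle\big)\,\tau(x).\tag{13}$$

If $Hw=0$, then $\langle x,w\rangle\tau(x)$ vanishes identically. Since $\tau\ne0$, this forces $w\in\Omega_{\mathbb C}$. Hence $H$ has rank at least $2d-r$, so it is onto.

Therefore (13) expresses every directional derivative of $\tau$ as a linear function times $\tau$. Along each ray from the origin, $\tau$ solves a homogeneous linear differential equation with initial value $0$. So $\tau=0$, contradicting Step 2. ∎

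*Proof of Theorem 3.* By Lemma 1, Proposition 9 and Proposition 13,
$$|F_{n,\ell}(L_\beta)|=\ell^Ne^{J\ell v_3/2\pi}\,|\operatorname{Tr}T|\asymp\ell^{N+r/2}e^{J\ell v_3/2\pi}.$$
Now $N+r/2=(n^2-1)/2$, and $Jv_3$ is given by (4). ∎

## 5. Every link is a sublink

In this section we prove Theorem 4, by realizing an arbitrary braid with periodic orbits of $A$.

*Proof of Theorem 4.* By Alexander's theorem, the link is the closure of a braid $b$.

*A model for $b$.* Place the points of $b$ on the real line, none at $0$. Allow the following *move*: a point which is nearest to $0$ on its side is lifted into the upper half-plane and put down at any other position. Moving points just across $0$ gives the trivial braid and makes any point available. Moving an available point past a neighbor gives any generator $\sigma_i^{\pm1}$.

So $b$ is a sequence of moves that begins and ends with all points positive, and in which every point moves. Repeat this sequence periodically. Perform the $i$th move at time $iD$, where $D$ is a large integer.

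*Orbits.* Choose linear coordinates in which $A(x,y)=(\lambda x,y/\lambda)$, with $\lambda>1$, and in which some lattice vector is $(x_0,-y_0)$ with $x_0,y_0>0$. Then $(x_0,0)$ and $(0,y_0)$ define the same point $h$ of the torus. We have $A^sh\to0$ exponentially as $s\to\pm\infty$.

Follow one point of the model. Let $s_j$, $j\in\mathbb Z$, be the times at which it moves. Choose signs $\varepsilon_j$ so that $\varepsilon_j\varepsilon_{j+1}$ is its sign between times $s_j$ and $s_{j+1}$. Then
$$z(s)=\sum_j\varepsilon_jA^{s-s_j}h$$
is a periodic orbit of $A$. For $s_j<s<s_{j+1}$, its image in $P$ is
$$\big(\varepsilon_j\varepsilon_{j+1}x_0\lambda^{s-s_{j+1}},\ y_0\lambda^{s_j-s}\big),$$
with relative error $O(\lambda^{-D})$ in each coordinate. Thus the orbit waits near the corner $p_0=0$, in the half-plane $y>0$, and makes one excursion at each time $s_j$.

The positions of these orbits at time $D/2$ (take $D$ even) form a finite set $Z\subset P\setminus\{p_0\}$. It is invariant under $A^k$, where $k$ is the period of the schedule.

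*The braid of $Z$.* Choose an isotopy of $P$ from the identity to $A$ that is the linear flow near $p_0$. Read the braid of $Z$ in the coordinates $(1/x,y)$.

On each side of $1/x=0$, the waiting points are ordered by the times of their next moves, exactly as in the model. Only one point at a time leaves a small neighborhood of $p_0$. The complement of this neighborhood is a disk containing no other point, so the route of the excursion does not matter. The point leaves towards $1/x=0$, and it returns with a larger value of $y$ than all the others. So it performs the prescribed move.

Hence the braid of $Z$ is $b$, up to conjugation and full twists, provided we orient $P$ to agree with the model.

*The covering.* Periodic points of $A$ are torsion points. Choose $M$ such that $Z$ consists of $2M$-torsion points, and let $\Sigma$ be the complement in $P$ of all $2M$-torsion points. Multiplication by $M$ is a covering $\Sigma\to P^\circ$ that commutes with $A$.

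So the action of $A^k$ on $\Sigma$ defines a regular braid $\beta$, with axis $p_0$, up to full twists. Choose the number of full twists so that the strands through $Z$ form a conjugate of $b$. Then the closure of $b$ is a sublink of $L_\beta$. ∎
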